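\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{thmA}{Theorem~\ref{thm:unique}}
\newtheorem*{thmB}{Theorem~\ref{thm:nonunique}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathfrak{M}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\var}{var}

\begin{document}

\title{Uniqueness and non-uniqueness of multisections with divides}
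\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find a complete set of moves for multisections with divides of $4$-dimensional Weinstein domains. Two diagrams represent deformation equivalent domains exactly when, after stabilization, one can be turned into the other by moving cut systems along edges of the contact cut graph, with type $1$ edges allowed only for interior cut systems. The type $1$ edges cannot be left out. In contrast with Heegaard splittings and trisections, every Weinstein domain with $b_2>0$ has infinitely many bisections with divides, no two of which have a common stabilization.
\end{abstract}

\maketitle

\section{Introduction}

A description of manifolds by curves on a surface usually rests on two theorems. The first says that every manifold has a diagram. The second says that two diagrams of one manifold agree after stabilizations and handleslides. The second theorem is due to Reidemeister and Singer for Heegaard splittings, and to Gay and Kirby~\cite{GK} for trisections. For contact Heegaard splittings it is the Giroux correspondence~\cite{Gir02,BHH,LV}.

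Islambouli and Starkston~\cite{IS} introduced multisections with divides in order to describe $4$-dimensional Weinstein domains in this way. They proved the existence theorem and defined a stabilization. Castro, Islambouli, Min, Sakall{\i}, Starkston and Wu~\cite{CIMSSW} then arranged the relevant cut systems into the contact cut graph $CC(\Sigma,d)$, whose type $0$ edges are contact handleslides and whose type $1$ edges are Dehn twists. They defined an invariant by minimizing over all the diagrams of a domain. Neither paper determines how those diagrams are related to one another. Our goal is to supply this missing uniqueness theorem.

A diagram with $n$ sectors is a sequence $C^0,\dots,C^n$ of vertices of $CC(\Sigma,d)$ in which each consecutive pair describes a tight $\#_kS^1\times S^2$. An \emph{admissible move} moves one $C^i$ along an edge so that the result is again a diagram. The edge must have type $0$ if $i=0$ or $i=n$.

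\begin{thmA}
Let $n\ge2$. Two multisection with divides diagrams with $n$ sectors represent deformation equivalent Weinstein domains if and only if they have iterated stabilizations which are related by a diffeomorphism and admissible moves.
\end{thmA}

Diagrams with different numbers of sectors are covered by repeating a cut system. For $n=2$ the theorem identifies deformation classes of Weinstein $4$-manifolds, or equivalently of compact Stein surfaces~\cite{CE}, with pairs of mapping classes modulo conjugation and two explicit moves.

The classical theorems suggest that type $0$ edges should be enough, at least for two sectors. This turns out to be false.

\begin{thmB}
Let $n\ge2$. Every Weinstein domain with $b_2>0$ has infinitely many multisection with divides diagrams with $n$ sectors, no two of which are related by diffeomorphisms, contact handleslides, stabilizations and destabilizations.
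\end{thmB}

The obstruction is a bilinear form on $H_2(W)$ which the dividing set makes visible. It already gives infinitely many stable classes of bisections of $D^*S^2$.

The closest earlier result concerns Lefschetz fibrations, which correspond to diagrams whose sectors are single Dehn twists. Giroux and Pardon~\cite{GP} asked whether two Lefschetz fibrations on a Weinstein domain are related by Hurwitz moves, cyclic permutations and stabilizations. Breen, Honda and Huang give an affirmative answer in~\cite[Section~1.3]{BHH}, using convex hypersurface theory. Those moves change the number of sectors. We do not use that result. Our argument gives an elementary second proof of its $4$-dimensional case, Corollary~\ref{cor:LF}(a), where only the method is new. For smooth analogues, see~\cite{APZ} on achiral Lefschetz fibrations and~\cite{IN} on multisections.

Our main tool is a canonical stable Lefschetz fibration attached to any Legendrian graph in $\#_kS^1\times S^2$. It is built by adding arcs to a front until every region is bounded by a standard unknot. This procedure comes from the existence proofs in~\cite{Avd} and~\cite[Section~3]{IS}. The new point is that the result, together with its vanishing cycles, is independent of all choices.

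\subsection{Outline}
Section~\ref{s:background} fixes conventions and translates diagrams into mapping classes. Section~\ref{s:plane} associates Lefschetz fibrations to plane graphs, and Section~\ref{s:graphs} extends this to Legendrian graphs. Section~\ref{s:page} computes the result for curves on a page, and Section~\ref{s:homotopy} proves invariance under Weinstein homotopy. The two theorems are proved in Sections~\ref{s:unique} and~\ref{s:nonunique}.

\section{Background}\label{s:background}

Weinstein domains are connected and $4$-dimensional. We write $\simeq$ for deformation equivalence, that is, diffeomorphism followed by Weinstein homotopy. Contactomorphisms preserve coorientations. We use the following results of Eliashberg~\cite{Eli} freely. The tight contact structures on $S^3$ and $\R^3$ are unique, as is a tight structure on $B^3$ with a given germ along the boundary, and the contactomorphism group of the tight $S^3$ is connected.

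\subsection{Lefschetz fibrations}
Let $F$ be a compact connected oriented surface with nonempty boundary. A simple closed curve is \emph{essential} if it is nonzero in $H_1(F)$. A \emph{word} is a sequence $w=(V_1,\dots,V_k)$ of essential curves, and its \emph{product} is
\[ [w]=\tau_{V_k}\circ\dots\circ\tau_{V_1}\in\Mod(F), \]
where $\tau_V$ is the right-handed Dehn twist. We write $Y(F,h)$ for the contact manifold supported by the open book $(F,h)$.

Fix a Liouville form $\lambda$ on the completion $\widehat F$, and let $H_F=(\widehat F\times\R,\ker(dz+\lambda))$. This is a model for a neighborhood of a page. Suppose $\Gamma\subset F$ is a connected graph for which $H_1(\Gamma)\to H_1(F)$ is injective, and choose a closed $1$-form $\eta$ with the same periods on $\Gamma$ as $\lambda$. A symplectic flow with flux $-\eta$ moves $\Gamma$ to a graph on which $\lambda$ is exact, and this lifts to a Legendrian graph $G_\Gamma\subset H_F$. The choices of $\eta$ form a convex set, so up to Legendrian isotopy $G_\Gamma$ depends only on the isotopy class of $\Gamma$.

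Let $\Lambda(w)\subset H_F$ be the link formed by the lifts of $V_1,\dots,V_k$, placed in disjoint and increasing ranges of $z$. The total space $W(F;w)$ of the Lefschetz fibration with vanishing cycles $w$ is obtained from $F\times D^2$ by attaching Weinstein handles along $\Lambda(w)\subset Y(F,\id)$. Its boundary is $Y(F,[w])$, and $W(F;w,X)$ is obtained from it by attaching handles along $\Lambda(X)$ near a page~\cite[Section~6]{GP}.

A \emph{Hurwitz move}, written $\sim$, replaces adjacent curves $(U,V)$ by $(V,\tau_VU)$ or $(\tau_U^{-1}V,U)$. A \emph{stabilization} attaches a $1$-handle to $F$ and inserts, anywhere in the word, a curve that crosses the new cocore once. Two words are \emph{stably equivalent} if they are related by diffeomorphisms, Hurwitz moves, cyclic permutations, stabilizations and their inverses.

\begin{theorem}[\cite{LP,AO}, {\cite[Section~1.2]{GP}}]\label{thm:exist}
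Every Weinstein domain is deformation equivalent to some $W(F;w)$. Stably equivalent words have deformation equivalent total spaces.
\end{theorem}

\subsection{Standard monodromies}
Call $h\in\Mod(F)$ \emph{standard} if $Y(F,h)$ is the tight $\#_kS^1\times S^2$ for some $k\ge0$. Attaching a handle to $F$ and extending $h$ by the identity adds a tight $S^1\times S^2$ summand, so it does not affect whether $h$ is standard.

A \emph{stabilization} of $h$ is $\tau_ch$, where $c$ crosses the new cocore once. It does not change $Y(F,h)$. Inserting $\tau_c$ anywhere in a factorization of $h$ is also a stabilization, because $g\tau_c=\tau_{g(c)}g$. In particular two iterated stabilizations of $h$ have a common one: write them as $ph$ and $hq$, and take $phq$.

Call a word \emph{thin} if each of its subsequences has standard product. Cutting along an arc and using the remarks above gives the following criterion.
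\begin{equation}\label{eq:thin}
\parbox{0.82\textwidth}{If a properly embedded arc meets one curve of a word exactly once and misses the others, and the others form a thin word, then the word is thin.}
\end{equation}
By the Giroux correspondence for tight manifolds~\cite{LV}, a standard open book has a common stabilization with one whose monodromy is the identity. Together with~\eqref{eq:thin} this shows:
\begin{equation}\label{eq:giroux}
\parbox{0.82\textwidth}{Every standard mapping class has an iterated stabilization which is the product of a thin word.}
\end{equation}

\subsection{Multisections with divides}
Let $d$ divide the closed surface $\Sigma$ into $F=\Sigma^+$ and $\Sigma^-$. A contact cut system $C$ meets each half in an arc system. It determines a diffeomorphism $\psi\colon\Sigma^-\to\Sigma^+$ which fixes $d$ and matches the two arc systems. Two contact cut systems give the same $\psi$ exactly when they are joined by type $0$ edges. A type $1$ edge replaces $\psi$ by $\tau_f^{\pm1}\psi$ for an essential curve $f\subset F$, and every essential $f$ occurs after suitable type $0$ moves~\cite[Sections~3--5]{CIMSSW}.

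For a diagram $(\Sigma,d,C^0,\dots,C^n)$, put $h_i=\psi_i\psi_{i-1}^{-1}$. Up to diffeomorphism and type $0$ moves, a multisection with divides diagram is then the same thing as a tuple
\[ \M=(F;h_1,\dots,h_n) \]
of standard mapping classes, up to simultaneous conjugation. It is a \emph{bisection} if $n=2$. There are two moves on such tuples.

\begin{definition}
A \emph{stabilization in sector $i$} stabilizes $h_i$ and extends the other $h_j$ by the identity. A \emph{transfer} replaces $(h_i,h_{i+1})$ by $(\tau_f^{\pm1}h_i,\,h_{i+1}\tau_f^{\mp1})$, where $f$ is essential and both new classes are standard. Two diagrams are \emph{equivalent} if they are related by conjugation, these moves and their inverses.
\end{definition}

Transfers are exactly the admissible moves of type $1$. The stabilization of~\cite[Section~5]{IS} adds $\tau_c$ as a new sector. Ours merges that sector with its neighbor, so that $n$ stays fixed.

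To define the Weinstein domain of $\M$, use~\eqref{eq:giroux} to stabilize until each $h_i$ is the product of a word $w_i$, and put $W(\M)=W(F;w_1,\dots,w_n)$. For the diagram of an oriented path $P$ this is the domain $W(P)$ of~\cite{CIMSSW}. We check in Lemma~\ref{lem:welldefined} that the choices do not matter.

\section{Plane graphs and Lefschetz fibrations}\label{s:plane}

This section is purely combinatorial. We attach a Lefschetz fibration to a graph which is drawn like a front.

\begin{definition}
A \emph{plane diagram} $D$ is a finite graph embedded in finitely many copies of the $(x,z)$-plane, in which each edge is the graph of a piecewise smooth function of $x$. Some leaves, called \emph{ports}, are matched in pairs, and the matching connects all the planes.

At a vertex, let $r_1,\dots,r_k$ be the half-edges pointing right and $l_1,\dots,l_m$ those pointing left, both numbered from bottom to top. The \emph{ribbon} $R(D)$ is the oriented thickening of $D$ with counterclockwise order
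\[ r_1,\dots,r_k,\ l_1,\dots,l_m \]
at each vertex, together with a band joining each pair of ports.
\end{definition}

This is not the cyclic order in the plane. It is the order seen in the contact plane when $D$ is a front.

A \emph{net} is a graph of this kind in one plane, without ports, which has exactly one source (a vertex with no left edges) and exactly one sink (a vertex with no right edges). Each bounded face of a net $N$ lies between an upper and a lower monotone path, so it determines an essential curve in $R(N)$. Let $w(N)$ be the list of these curves, ordered so that $f$ precedes $f'$ whenever some edge has $f$ above it and $f'$ below it.

At a vertex, every face occupies two consecutive half-edges, except for the top face, which joins $l_m$ to $r_k$, and the bottom face, which joins $l_1$ to $r_1$. So two faces with no common edge are disjoint in $R(N)$ unless they are the top and bottom faces at some vertex. In that case the top one comes first in every allowed order. Hence two allowed orders differ by exchanges of adjacent disjoint curves.

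\begin{lemma}\label{lem:nets}
Allowed orders exist. Moreover, let $N\subset N'$ be nets.
\begin{enumerate}
\item The word $w(N')$ is obtained from $w(N)$ by stabilizations and Hurwitz moves.
\item Suppose $N'=N\cup e$, where the edge $e$ is the whole upper boundary of a face $f$. Then $w(N')\sim(f,w(N))$. If instead $e$ is the whole lower boundary of $f$, then $w(N')\sim(w(N),f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Prolong $N$ by monotone paths to the source and sink of $N'$. This changes neither its ribbon nor its faces. Any remaining edge of $N'$ extends to a monotone path which meets $N$ only at its ends. So it suffices to add one such path $e$. If $e$ lies in the unbounded face, it creates a face which can be listed first or last, and this is a stabilization.

Otherwise $e$ divides a face $f_0$ into an upper face $f_+$ and a lower face $f_-$. Suppose $e$ is $r_i$ at its left end. There $f_+$ continues along $r_{i+1}$, or along $l_m$ if $i=k$, and $f_-$ continues along $r_{i-1}$, or along $l_1$ if $i=1$. We have $k\ge2$, since this vertex has a right edge in $N$. In every case the counterclockwise order is $e,f_+,f_-$. The same holds at the right end, with $r$ and $l$ exchanged.

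Draw the band of $e$ horizontally. Then $f_+$ runs from upper left to lower right and $f_-$ runs from lower left to upper right, so the two curves cross once. Turning right from $f_+$ onto $f_-$ cancels the passage through the band. Thus
\begin{equation}\label{eq:theta}
\tau_{f_-}(f_+)=f_0,\qquad (f_+,f_-)\sim(f_-,f_0).
\end{equation}
Replacing $f_0$ by $(f_+,f_-)$ turns an allowed order for $N$ into one for $N'$. After the move~\eqref{eq:theta}, only $f_-$ crosses the new band. This proves (a). Starting from a single path, it also proves that allowed orders exist.

In the first case of (b) we have $f=f_-$. This face is not the bottom face at any vertex, so it is disjoint from all earlier faces other than $f_+$. After~\eqref{eq:theta} it can therefore be moved to the front. If $e$ lies in the unbounded face, we list $f$ first to begin with. The second case follows by the reflection $z\mapsto-z$, which reverses both the orientation of the ribbon and the order of the faces, and so takes Hurwitz moves to Hurwitz moves.
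\end{proof}

We want to carry a second list of curves through these modifications.

\begin{definition}
A \emph{marked word} $(F;w\mid X)$ is a pair of words on $F$. \emph{Block equivalence}, written $\approx$, is generated by diffeomorphisms, Hurwitz moves inside $w$, and stabilizations which insert the new curve in $w$.
\end{definition}

Since $(w,f)\sim(f,\tau_fw)$, applying the diffeomorphism $\tau_f^{-1}$ gives
\begin{equation}\label{eq:rotate}
(w,f\mid X)\approx(f,w\mid\tau_f^{-1}X).
\end{equation}

Let $D$ be a plane diagram and $X$ a word in $R(D)$. At each port choose a terminal segment of its edge, called a \emph{stub}. A \emph{completion} of $D$ consists of one net in each plane, such that the nets contain $D$ minus the stubs and meet each stub only at its base. To find one, take short stubs and prolong each sink to the right, and each source to the left, until it meets the graph or a common distant point.

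The nets and the stubs form a plane diagram whose ribbon $F$ contains $R(D)$. Let $w$ be the concatenation of the words of the nets, and put
\[ \langle D;X\rangle=(F;w\mid X). \]
A completion extends to one with shorter stubs. Two completions with the same stubs, put in general position, are contained in a third. By Lemma~\ref{lem:nets}(a), $\langle D;X\rangle$ is therefore a well-defined block equivalence class.

\begin{lemma}\label{lem:moves}
The class $\langle D;X\rangle$ is unchanged by the following operations, performed away from the ports.
\begin{enumerate}
\item Subdividing or adding edges. It is also unchanged by isotopy through plane diagrams.
\item Splitting a vertex into two, joined by a new edge which is the only right edge at its left end or the only left edge at its right end.
\item Rerouting. Let $\gamma$ be a monotone path from $u$ to $v$ with no edges attached below it at interior vertices. Add an edge $e$ from $u$ to $v$ just below $\gamma$, creating a face $f$, and replace $X$ by $\tau_fX$. The same holds with ``above'' and $\tau_f^{-1}$.
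\end{enumerate}
\end{lemma}

\begin{proof}
For (a), a completion of the larger diagram is one of the smaller, and a completion can be carried along a short isotopy. For (b), contracting the new edge preserves the cyclic orders. Splitting the vertex in a completion gives a completion with the same ribbon and the same faces.

For (c), complete $D\cup e$ without entering $f$ or touching the interior of $e$. Deleting $e$ leaves a completion of $D$, with word $w$ say. Lemma~\ref{lem:nets}(b) and~\eqref{eq:rotate} give
\[ \langle D\cup e;\tau_fX\rangle\approx(w,f\mid\tau_fX)\approx(f,w\mid X)\approx(w\mid X). \]
The other case is symmetric.
\end{proof}

We record what rerouting does when $e$ lies below $\gamma$. The curve $f$ meets $R(D)$ in an arc which follows $\gamma$ and crosses from one side of it to the other. Near $\gamma$, this arc divides the half-edges attached to $\gamma$ into two groups.
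\begin{itemize}
\item The \emph{initial} ones are those at $u$, and those pointing right at interior vertices.
\item The \emph{final} ones are those at $v$, and those pointing left at interior vertices.
\end{itemize}
A strand of $X$ joining two half-edges in one group is unchanged. As in~\eqref{eq:theta}, a strand from an initial half-edge to a final one now runs back along $\gamma$ to $u$, through $e$ to $v$, and back along $\gamma$ to its exit. In particular, whether $e$ is above or below, a strand running the full length of $\gamma$ is moved onto $e$.

\section{Legendrian graphs}\label{s:graphs}

A Legendrian graph $G$ has smooth Legendrian edges, with distinct tangent rays at each vertex. Its ribbon $R(G)$ is its thickening along the contact planes. A Legendrian isotopy identifies ribbons, and so carries along any word in $R(G)$.

\subsection{Graphs in the sphere}
Write the tight $S^3$ as $(\R^3,\ker(dz-p\,dx))\cup\{\infty\}$. Let $G$ be a Legendrian graph in a disjoint union of such spheres, with some leaves matched as ports so that all the spheres are connected. A generic front of $G$ becomes a plane diagram $D(G)$ when its cusps and crossings are made into vertices. At a crossing the two strands occupy the consecutive pairs $r_2,l_1$ and $l_2,r_1$. Hence $R(G)$ is an oriented subsurface of $R(D(G))$, and the latter has one additional band for each crossing.

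\begin{proposition}\label{prop:sphere}
For a word $X$ in $R(G)$, the class $\langle D(G);X\rangle$ is invariant under Legendrian isotopy, and hence under contactomorphisms of the spheres.
\end{proposition}

\begin{proof}
A generic isotopy misses $\infty$, and changes the front by planar isotopies and the Reidemeister moves for Legendrian graphs~\cite{BI,Pra}. These are of two kinds.
\begin{enumerate}
\item[(I)] A strand passes across a vertex of $D(G)$, which may be a cusp or a crossing.
\item[(II)] An edge at a vertex swings through the $p$-direction to the other side of the vertex, acquiring a cusp.
\end{enumerate}
The usual swallowtail move is (II) at a bivalent vertex. The reflections $x\mapsto-x$ and $z\mapsto-z$ respect block equivalence, so it is enough to check one version of each move. Assume first that the vertex $v$ involved is not a port.

\emph{Move} (I). We may assume that the moving strand $\sigma$ has larger slope than the edges at $v$. By adding edges, we may assume that $v$ has a right edge, and left edges $l_1,\dots,l_m$ with $m\ge1$. At the moment of passage, $\sigma$ enters $v$ as the lowest left edge and leaves as the highest right edge. Call this diagram $D_0$. On one side of that moment $\sigma$ crosses the left edges, and on the other it crosses the right edges. By symmetry it suffices to obtain the former diagram from $D_0$.

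Use Lemma~\ref{lem:moves}(b) to stretch the vertex of $D_0$ into a monotone path $v_1,\dots,v_m,v$. Here $\sigma$ enters at $v_1$ from below, $l_j$ enters at $v_j$ from above, $\sigma$ leaves upward at $v_m$, and the other right edges stay at $v$. For $j=1,\dots,m-1$ in turn, add an edge $e_j$ just below the path from $v_j$ to $v$, and reroute. At this step $l_j$ and both ends of $\sigma$ are initial, while $l_{j+1},\dots,l_m$ and everything at $v$ are final. No strand of $X$ passes between $\sigma$ and another edge. So exactly the strands through $l_j$ are moved onto $e_j$. At the end, $\sigma$ crosses each $l_j$ at $v_j$, and $X$ lies in the ribbon of this new front as required.

\emph{Move} (II). Suppose that the highest right edge $\sigma$ at $v$ becomes the lowest left edge. It then runs from $v$ to a left cusp $u$, turns back, crosses the other left edges, and passes above $v$. By adding an edge, or by splitting $v$ and applying (I), we may assume that there is exactly one other left edge $l$. Let $y$ be the crossing of $\sigma$ and $l$.

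The new diagram contains a triangle with upper path $\gamma=(u,y,v)$ and lower edge $e$. Without $e$, it is the old diagram with $v$ split so that $\sigma$ leaves at $y$, and with an unused edge from $u$ to $y$. For this $\gamma$, the half-edge $\sigma$ is initial, while $l$ and everything at $v$ are final. Rerouting therefore sends each strand through $\sigma$ back to $u$ and along $e$ to $v$. That is its position after the move.

\emph{Ports.} In (I), a strand $\sigma$ of larger slope crosses a terminal edge at $y$, and then slips off its right end. Before the move, take the stub to be the part beyond $y$. After it, complete by an arc from the base of the stub to $\sigma$ which passes just above the stub. The two nets agree, and the stub is attached to the same boundary arc of the ribbon.

In (II), an edge $\sigma$ with a port at its left end acquires a hook there, which curls underneath it. Take the hook as the stub and add a left edge $l$ at the cusp. The cyclic order there is $(\mathrm{stub},\sigma,l)$. Before the move, adding $l$ just below the straight stub gives the same net, and the same cyclic order $(\sigma,l,\mathrm{stub})$.
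\end{proof}

\subsection{Graphs in $\#_kS^1\times S^2$}
From now on $Y$ denotes a tight $\#_kS^1\times S^2$. We cut it into spheres, and then show that the choice of cuts is irrelevant.

Let $B_\pm\subset\R^3$ be the unit balls centered at $(x,p,z)=(\pm2,0,0)$, and let $N_0$ be $S^3$ minus their interiors. A \emph{neck} in $Y$ is a contact embedding of $N_0$. The \emph{axis} of a neck is the segment $[-1,1]$ of the $x$-axis.

\begin{lemma}\label{lem:necks}
Every neighborhood of an embedded sphere $S\subset Y$ contains a neck parallel to $S$. Suppose that $G$ meets $S$ in one point, transversally and in the interior of an edge. Then, after a Legendrian isotopy of $G$ near $S$, the neck can be chosen to meet $G$ exactly in its axis.
\end{lemma}

\begin{proof}
We use convex surface theory~\cite{Gir91}. Perturb $S$ to be convex. Its dividing set is connected because $Y$ is tight, and it has arbitrarily thin $\R$-invariant neighborhoods $S\times\R$. Any two such neighborhoods are equivariantly contactomorphic. Indeed, after a diffeomorphism and rescaling, their contact forms are $\beta_i+\mu\,dt$ with the same function $\mu$, and Gray's theorem applies to the linear path between them.

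One model is $\R^3\setminus\{0\}$ with its contact dilations. Its symmetries act transitively on the Legendrian orbits, and the closure of such an orbit is a Legendrian arc in $S^3$. All Legendrian arcs in $S^3$ are contactomorphic. So $S\times\R$ is identified with $S^3\setminus\{(\pm2,0,0)\}$, and any chosen Legendrian orbit can be sent to the segment between these two points.

It remains to make $G$ an orbit near $S$. Generically, the characteristic leaf through $G\cap S$ crosses the dividing set. Slide the dividing set along the leaves until it contains this point. A small isotopy then makes $G$ agree with the orbit there.
\end{proof}

A system of disjoint spheres or necks is \emph{complete} if it cuts $Y$ into punctured $3$-spheres. Given a complete system of necks, remove them, and close off the two sides of each by copies of $N_0\cup B_+$ and $N_0\cup B_-$. The result is a disjoint union of $3$-spheres. They are tight, since an overtwisted disk could be moved off the added balls.

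We now \emph{prepare} a Legendrian graph $G\subset Y$ in each neck. Perturb it, adding a short edge if necessary, so that it misses $\infty$ and its front in a slab $|x|\le\epsilon$ consists of $m\ge1$ disjoint strands $s_1,\dots,s_m$, numbered from bottom to top. In $-\epsilon<x<0$, add a Legendrian path whose front rises from $s_1$ to $s_m$, with a vertex on each $s_i$. In $0<x<\epsilon$, add one which descends in the same way. Between these two paths are $m-1$ faces, which we call the \emph{ladder curves}.

Cut the $s_i$ at $x=0$ and regard the loose ends as ports. This gives a graph in the union of spheres. Let $w$ consist of the faces of a completion of its front, followed by the ladder curves of each neck from top to bottom. For a word $X$ in $R(G)$, put
\[ \langle G;X\rangle=(F;w\mid X). \]
Apply Proposition~\ref{prop:sphere} to the word formed by the ladder curves and $X$. It shows that this class does not depend on how the capped pieces are identified with $S^3$.

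\begin{proposition}\label{prop:Y}
The class $\langle G;X\rangle$ is independent of the necks and of the preparation. It is invariant under contactomorphisms, Legendrian isotopies and enlargements of $G$. The product $[w]$ is standard.
\end{proposition}

\begin{proof}
We first show that adding a neck $\nu$ to a complete system does not change the class. Prepare $G$ in $\nu$. For the old system this is an isotopy and an enlargement inside one sphere, so it has no effect. By uniqueness of tight balls, we can identify that sphere with $S^3$ so that $\nu$ is the inclusion of $N_0$. Its front then consists of a left half and a right half joined by the $s_i$, and these halves are the fronts used for the new system.

Complete each half, taking as stubs the parts of the $s_i$ between the two added paths, and adding nothing in that region. Take the top of the rising path as the sink on the left, and the top of the descending path as the source on the right. The two nets and the $s_i$ form a completion of the whole front. Its faces are those of the two halves and the ladder faces. Any bounded face directly below a ladder face is another ladder face, so these can be listed last. Ladder curves of different necks are disjoint. The two systems thus give the same marked word, up to exchanges of disjoint curves.

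It follows that two disjoint complete systems give the same class, however $G$ is prepared in them. Every system has a disjoint parallel one by Lemma~\ref{lem:necks}. So the class depends only on the underlying complete system of smooth spheres, and is unchanged when a sphere is added.

Any two complete systems $\mathcal S$ and $\mathcal T$ are connected by adding and removing spheres, through complete systems. We recall the argument from~\cite{Hat}. Make them transverse, and surger a sphere $S\in\mathcal S$ along an innermost disk of $\mathcal T$. The two new spheres, pushed off $S$, cobound a three-holed $3$-sphere with it. So we may add them and then remove $S$. This lowers the number of intersection circles. Once the systems are disjoint, we pass through their union.

This proves independence of the choices, and invariance under contactomorphisms follows. A preparation persists during a short Legendrian isotopy, so Proposition~\ref{prop:sphere} gives isotopy invariance. To enlarge $G$, add one short arc at a time, using necks which miss that arc.

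Finally, block equivalence preserves $Y(F,[w])$, so to see that $[w]$ is standard we may take $G$ empty. Then we can take $m=1$ in every neck. There are no ladder curves, and Lemma~\ref{lem:nets}(a) shows that $w$ is obtained from an empty word by stabilizations and Hurwitz moves.
\end{proof}

\begin{remark}\label{rem:local}
The necks can be chosen to miss any given point. A small Darboux chart about that point can then be identified with a neighborhood of $0\in\R^3$, in such a way that the rest of the front stays away from the origin. We may therefore apply Lemma~\ref{lem:moves} to the front in any sufficiently small Darboux chart of $Y$.
\end{remark}

\section{Curves on a page}\label{s:page}

Throughout this section $H_F$ is contact embedded in $Y$. We let $G'$ be a Legendrian graph disjoint from it, and $X'$ a word in $R(G')$. If $\Gamma$ is a spine of $F$, then projection identifies $R(G_\Gamma)$ with $F$.

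\begin{lemma}\label{lem:spine}
For a word $V$ in $F$, the class $\langle G_\Gamma\sqcup G';V,X'\rangle$ does not depend on the spine $\Gamma$. If $H_F$ is a neighborhood of a page in $Y(F,\id)$, then $\langle G_\Gamma;V\rangle=(F;\varnothing\mid V)$.
\end{lemma}

\begin{proof}
Two spines are related by isotopies, vertex splittings and their inverses, because their dual arc systems are related by arc slides. Adding a leaf is an enlargement. For any other splitting, first isotope the spine so that, in a Darboux chart at the vertex, the two groups of half-edges point left and right. The splitting is then realized by letting the right edges share a short initial segment, keeping the projection to $F$ embedded. This is Lemma~\ref{lem:moves}(b).

For the second statement, take a spine with one vertex, lying in a page. The arcs dual to its edges sweep out a complete system of spheres, each meeting it once. By Lemma~\ref{lem:necks} we may cut along necks with $m=1$. The cut graph is a star in $S^3$, which shrinks by Legendrian isotopy to a vertex with stubs. There are no faces and no ladder curves.
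\end{proof}

To lift curves off the page we need one operation which is not a block equivalence.

\begin{definition}
Given a marked word $(F;w\mid X,K,X')$, attach a handle to $F$. Let $f$ be a curve which crosses the new cocore once, meets $K$ once, and is disjoint from $X'$. A \emph{push} replaces the marked word by $(f,w\mid X,\tau_f^{-1}K,X')$.
\end{definition}

\begin{proposition}\label{prop:stack}
Pushes and block equivalences turn $\langle G_\Gamma\sqcup G';V,X'\rangle$ into $\langle\Lambda(V)\sqcup G';\Lambda(V),X'\rangle$.
\end{proposition}

\begin{proof}
Let $K$ be the last curve of $V$. By Lemma~\ref{lem:spine}, we may assume that $\Gamma$ has one vertex and that $K$ is one of its loops. Over an annulus about $K$, identify $H_F$ with $\{|p|<\delta\}\subset J^1(S^1)$, so that $K$ lifts to the zero section. After a small isotopy, the other half-edges at the vertex point into the quadrants $xp<0$. Their fronts then lie below the zero section.

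Add a short edge $e$ just above $K$, passing over the vertex, and move $K$ onto $e$. Leave the other curves where they are. By Remark~\ref{rem:local}, Lemma~\ref{lem:nets}(b) and the description of rerouting, this is a push.

Lengthen $e$ by a Legendrian isotopy, keeping it close to the zero section, until it covers all of the circle except for a short interval $J$. Add a second edge just above the new $K$, over a slightly larger interval than $J$, and move $K$ onto it. The edges attached to this part of $K$ lie below it, so this is another push.

Now $K$ is the $1$-jet of a positive function, and is disjoint from $G_\Gamma$. Discard the two unused pieces of $e$. We can translate $K$ upward as far as we like without meeting $G_\Gamma$. Regard it as part of $G'$ and as the first curve of $X'$, and repeat the procedure below it. When no curves remain on $G_\Gamma$, discard that graph too.
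\end{proof}

\begin{lemma}\label{lem:push}
Consider a marked word $(F;w\mid X_1,X_2)$, and apply a push or a block equivalence. Keep the division of the second word at the same position.
\begin{enumerate}
\item The stable equivalence class of the word $(w,X_1,X_2)$ is unchanged.
\item The contact manifold $Y(F,[w,X_1])$ is unchanged.
\item If $[w,X_1]$ is standard and $X_2$ is thin, then $X_2$ stays thin, and the equivalence class of the bisection $(F;[w,X_1],[X_2])$ is unchanged.
\end{enumerate}
\end{lemma}

\begin{proof}
This is immediate for block equivalences. For a push, insert $f$ just before $K$. This is a stabilization, and
\[ (w,X,f,K,X')\sim(w,X,\tau_f^{-1}K,X',f). \]
A cyclic permutation now proves (a).

If $K$ belongs to $X_1$, the same computation takes place within $(w,X_1)$, and $f$ is disjoint from $X_2$. So the new pair of products is obtained by stabilizing the first and conjugating both by $\tau_f^{-1}$. The word $X_2$ is unchanged.

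If $K$ belongs to $X_2$, then $h_1=[w,X_1]$ becomes the stabilization $h_1\tau_f$, which gives (b). The curve $\tau_f^{-1}K$ crosses the new cocore once, and the other curves of $X_2$ miss it, so~\eqref{eq:thin} shows that $X_2$ stays thin. Let $h_2'$ be its new product. Inserting $f$ is a stabilization in sector $2$, and gives $(h_1,\tau_fh_2')$. A transfer gives $(\tau_fh_1,\tau_fh_2'\tau_f^{-1})$, which is conjugate to $(h_1\tau_f,h_2')$.
\end{proof}

\section{Weinstein homotopies}\label{s:homotopy}

After perturbing a Weinstein domain and reordering its critical values, some level set separates the critical points of index at most $1$ from those of index $2$. This level is a tight $Y=\#_kS^1\times S^2$, and the $2$-handles are attached along a Legendrian link $\Lambda\subset Y$. We call $(Y,\Lambda)$ a \emph{presentation}. For example, $(Y(F,\id),\Lambda(w))$ is a presentation of $W(F;w)$.

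We need Weinstein handle calculus in the following form. Let $P$ be a plumbing of two annuli whose cores $U$ and $V$ meet once.
\begin{itemize}
\item A \emph{slide} replaces a sublink $\Lambda(U,V)$ by $\Lambda(\tau_U^{-1}V,U)$, inside a copy of $H_P$ which misses the other components.
\item A \emph{cancellation} applies when a sphere meets one component $K$ once, transversally, and misses the others. It cuts $Y$ along the sphere, caps off with tight balls, and discards $K$.
\end{itemize}

\begin{lemma}\label{lem:cerf}
Presentations of deformation equivalent Weinstein domains are related by contactomorphisms, slides, cancellations and their inverses.
\end{lemma}

\begin{proof}
We derive this from the Morse theory of Weinstein homotopies in~\cite[Chapters~9 and~12]{CE}. See also~\cite{DG} and~\cite[Section~2]{CM}.

\emph{Step 1.} Attach one $2$-handle before the others. In the level just above it we have its belt circle $U$ and the link $\Lambda^*$ of remaining attaching circles. We claim that a Legendrian isotopy of $\Lambda^*$, between positions which miss $U$, changes the presentation by contactomorphisms, slides and inverse slides.

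We may assume that the handle is standard. The deformation which arranges this can be supported so near the critical point that it does not affect the two presentations. A generic isotopy meets $U$ finitely many times, each time because one component $V$ crosses it at one point. At such a moment $U\cup V$ is a Legendrian graph with ribbon $P$. It has a neighborhood $H_P$, in which $V$ passes between a page above $U$ and a page below $U$. Undoing the surgery on $U$ cuts $H_P$ along the middle page and reglues it by $\tau_U^{-1}$. This gives a copy of $H_P$ in $Y$, in which the two links are $\Lambda(U,V)$ and $\Lambda(\tau_U^{-1}V,U)$.

\emph{Step 2.} In a generic Weinstein homotopy no flow line runs from a point of index $2$ to one of lower index. There are finitely many births and deaths, and finitely many other times at which a flow line joins two points of index $2$. Away from these times, and also through a birth of indices $0$ and $1$, the pair $(Y,\Lambda)$ varies smoothly. It then changes by a contactomorphism, by Gray's theorem and isotopy extension. Near a flow line joining two points of index $2$, attach the lower handle first and apply Step 1.

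Consider finally a birth of indices $1$ and $2$. Place the embryonic point above all points of index at most $1$ and below all points of index $2$. Its unstable set meets a slightly higher level in a disk. That level is tight, so the disk has a neighborhood contactomorphic to $\R^3$, and the link $\Lambda^*$ of attaching circles can be Legendrian isotoped off it. Just before the birth, this isotopy changes the presentation by a contactomorphism. Just after the birth, it is covered by Step 1. The belt sphere of the new $1$-handle now misses $\Lambda^*$ and meets the new attaching circle once. The two presentations therefore differ by a cancellation.
\end{proof}

Given a presentation, write $\langle\Lambda;\Lambda\rangle=(F;w\mid\Lambda)$. The components of $\Lambda$ are disjoint in $F$, so their order is immaterial. Each is met once by the cocore of one of its bands, which misses the others. Hence $\Lambda$ is thin, and we can define
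\begin{align*}
\mathfrak F(Y,\Lambda)&=\text{the stable equivalence class of the word }(F;w,\Lambda),\\
\mathfrak B(Y,\Lambda)&=\text{the equivalence class of the bisection }(F;[w],[\Lambda]).
\end{align*}

\begin{proposition}\label{prop:invariant}
The classes $\mathfrak F$ and $\mathfrak B$ depend only on the deformation equivalence class of the Weinstein domain.
\end{proposition}

\begin{proof}
We check the moves of Lemma~\ref{lem:cerf}. Contactomorphisms are covered by Proposition~\ref{prop:Y}.

For a slide, let $\Lambda'$ be the rest of the link and let $\Gamma$ be a spine of $P$. The words $(U,V,\Lambda')$ and $(\tau_U^{-1}V,U,\Lambda')$ on $G_\Gamma\sqcup\Lambda'$ differ by a Hurwitz move, and both are thin by~\eqref{eq:thin}. They therefore give the same stable class of words and the same bisection. By Proposition~\ref{prop:stack} and Lemma~\ref{lem:push} with $X_1$ empty, they compute $\mathfrak F$ and $\mathfrak B$ for the two presentations.

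For a cancellation, Lemma~\ref{lem:necks} gives a neck which meets $K$ in its axis and misses the rest $\Lambda'$ of the link. Extend it to a complete system. Cutting along this one neck produces the cancelled presentation, together with an extra arc coming from $K$. So if $(F;w\mid\Lambda')$ is the marked word after the cancellation, the one before it is $(F\cup b;w\mid\Lambda',K)$. Here $b$ is the band joining the two ports, which $K$ crosses once. This is a stabilization of the word, and a stabilization of the bisection in sector $2$.
\end{proof}

\begin{corollary}\label{cor:LF}
\leavevmode
\begin{enumerate}
\item \textup{(Compare~\cite{BHH}.)} Two words have deformation equivalent total spaces if and only if they are stably equivalent.
\item Weinstein domains with contactomorphic presentations are deformation equivalent.
\end{enumerate}
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:spine}, Proposition~\ref{prop:stack} and Lemma~\ref{lem:push}(a), $\mathfrak F(W(F;w))$ is the class of $w$. With Theorem~\ref{thm:exist}, this shows that $\mathfrak F$ is a bijection from deformation classes to stable classes of words. Both statements follow.
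\end{proof}

\section{Uniqueness of multisections with divides}\label{s:unique}

We first check that the moves preserve the Weinstein domain, and then reduce to two sectors.

\begin{lemma}\label{lem:welldefined}
The deformation class of $W(\M)$ is well defined, and is the same for equivalent diagrams.
\end{lemma}

\begin{proof}
Every Weinstein filling of the tight $\#_kS^1\times S^2$ is deformation equivalent to the ball with $k$ $1$-handles attached~\cite[Theorems~16.6 and~16.9]{CE}. So if $[w]$ is standard, then $W(F;w,X)$ is deformation equivalent to a domain with presentation $(Y(F,[w]),\Lambda(X))$. By Corollary~\ref{cor:LF}(b), it depends on $w$ only through $[w]$. Using cyclic permutations, we see that $W(\M)$ does not depend on the choice of any $w_i$.

A further stabilization of the diagram stabilizes the word, and two iterated stabilizations have a common one. So $W(\M)$ is well defined and is unchanged by stabilization.

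A transfer relates a pair $(g,h\tau_f)$ to $(\tau_fg,h)$, where $g$ and $h$ are standard. Stabilize $g$ by multiplying on the right, and $h$ by multiplying on the left, until $g=[w]$ and $h=[w']$. This stabilizes both diagrams, and each of the two pairs then contributes the word $(w,f,w')$.
\end{proof}

\begin{lemma}\label{lem:two}
Every diagram with $n\ge2$ sectors is equivalent to one with $h_3=\dots=h_n=\id$.
\end{lemma}

\begin{proof}
Consider three consecutive sectors $(g,h,g')$. By~\eqref{eq:giroux} we may assume that $h$ is the product of a thin word. If this word is nonempty, write it as $(V,w)$. Stabilize the middle sector along a curve $c$ which meets $V$ once, and use
\[ (c,V,w)\sim(V',c,w)\sim(V',w,c'),\qquad V'=\tau_c^{-1}V,\quad c'=[w](c). \]
Each of $V'$ and $c'$ crosses the new cocore once. Hence $\tau_{V'}g$, $\tau_{c'}[w]$ and $g'\tau_{c'}$ are stabilizations of standard classes. We may therefore transfer $V'$ to the left and then $c'$ to the right, which leaves $[w]$ in the middle. Repeating this makes the middle sector trivial.

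A trivial sector can be moved to the right past its neighbor. To do so, stabilize the neighbor until it is the product of a thin word, and transfer the curves of that word one at a time. The lemma follows by induction on the number of nontrivial sectors.
\end{proof}

\begin{theorem}\label{thm:unique}
Let $n\ge2$. Two multisection with divides diagrams with $n$ sectors represent deformation equivalent Weinstein domains if and only if they have iterated stabilizations which are related by a diffeomorphism and admissible moves.
\end{theorem}

\begin{proof}
One direction is Lemma~\ref{lem:welldefined}. For the other, we first show that the two diagrams are equivalent. By Lemma~\ref{lem:two}, it is enough to prove that every bisection $\M$ lies in the class $\mathfrak B(W(\M))$.

Stabilize so that $\M=(F;[w_1],[w_2])$ with $w_1$ and $w_2$ thin. Then $W(\M)$ has the presentation $(Y(F,\id),\Lambda)$, where $\Lambda=\Lambda(w_1,w_2)$. Let $\Lambda_1$ and $\Lambda_2$ be the ordered sublinks coming from $w_1$ and $w_2$. By Lemma~\ref{lem:spine} and Proposition~\ref{prop:stack}, pushes and block equivalences turn $(F;\varnothing\mid w_1,w_2)$ into
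\[ \langle\Lambda;\Lambda\rangle=(F';w\mid\Lambda_1,\Lambda_2). \]
By Lemma~\ref{lem:push}(c), $\M$ is equivalent to $(F';[w,\Lambda_1],[\Lambda_2])$.

Every initial segment of $w_1$ has standard product. By Lemma~\ref{lem:push}(b), $[w,\Lambda']$ is therefore standard for every initial segment $\Lambda'$ of $\Lambda_1$. Also $\Lambda$ is thin. So we can transfer the components of $\Lambda_1$ into the second sector, from last to first. We arrive at $(F';[w],[\Lambda])$, which represents $\mathfrak B(W(\M))$.

It remains to see that destabilizations are unnecessary and that all stabilizations can come first. It suffices to show that having iterated stabilizations related by transfers and conjugation is a transitive relation. Two iterated stabilizations of one diagram have a common one. Moreover, a transfer between sectors $i$ and $i+1$ commutes with every stabilization, provided that we write stabilizations in sector $i$ as right multiplications and those in sector $i+1$ as left multiplications. These two facts give transitivity.
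\end{proof}

\section{Multisections with divides with no common stabilization}\label{s:nonunique}

We now show that transfers are needed. For $h\in\Mod(F)$, consider the variation map
\[ \var_h\colon H_1(F,\partial F)\to H_1(F),\qquad a\mapsto h(a)-a, \]
and let $Z_h$ be its image. Then $H_1(Y(F,h))=H_1(F)/Z_h$. Define a bilinear form on $Z_h$ by
\[ \ell_h(\var_ha,\,y)=a\cdot y. \]
Since $h$ preserves intersection numbers, we have $a\cdot\var_hb+\var_ha\cdot b+\var_ha\cdot\var_hb=0$. So the kernel of $\var_h$ pairs trivially with $Z_h$, and $\ell_h$ is well defined. Up to sign conventions, it is the Seifert form of the page.

\begin{definition}
For $\M=(F;h_1,\dots,h_n)$, let $\Delta(\M)$ be the absolute value of the determinant of $\ell_{h_2}$ on the lattice $Z_{h_1}\cap Z_{h_2}$.
\end{definition}

\begin{lemma}\label{lem:delta}
The number $\Delta(\M)$ is unchanged by diffeomorphisms, contact handleslides and stabilizations.
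\end{lemma}

\begin{proof}
Only stabilizations need an argument. Extending $h$ by the identity over a handle changes neither $Z_h\subset H_1(F)$ nor $\ell_h$.

For a stabilization $\tau_ch$, the class $\var_{\tau_ch}a$ differs from $\var_ha$ by a multiple of $c$. The new cocore $b$ satisfies $\var_hb=0$ and $\var_{\tau_ch}b=\pm c$. Hence
\begin{equation}\label{eq:Z}
Z_{\tau_ch}=Z_h\oplus\Z c,\qquad Z_{\tau_ch}\cap H_1(F)=Z_h.
\end{equation}
Also $\var_ha=\var_{\tau_ch}(a+kb)$ for some $k\in\Z$, and $b$ pairs trivially with $H_1(F)$. So $\ell_{\tau_ch}$ restricts to $\ell_h$ on $Z_h$.

In a stabilization of $\M$, at least one of $Z_{h_1}$ and $Z_{h_2}$ remains inside $H_1(F)$. Thus their intersection and the form on it are unchanged.
\end{proof}

\begin{theorem}\label{thm:nonunique}
Let $n\ge2$. Every Weinstein domain with $b_2>0$ has infinitely many multisection with divides diagrams with $n$ sectors, no two of which are related by diffeomorphisms, contact handleslides, stabilizations and destabilizations.
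\end{theorem}

\begin{proof}
We can append trivial sectors, so it is enough to find bisections of $W$ on which $\Delta$ takes infinitely many values.

Write $W\simeq W(F_0;w_0)$, and let $(F;h,[\Lambda])$ represent $\mathfrak B(W)$, with $h=[w]$ and $\Lambda=(K_1,\dots,K_k)$. The word $(w,\Lambda)$ is stably equivalent to $w_0$, so this is a bisection of $W$. The $K_i$ are disjoint, and each has a dual arc which misses the others. The domain is obtained from the $1$-handlebody $W(F;w)$ by attaching handles along the $K_i$. Therefore
\[ H_2(W)\cong L=\Bigl\{x\in\Z^k:\ \sum_ix_iK_i\in Z_h\Bigr\}. \]
Since $b_2>0$, we may assume that the coordinate $x_1$ is not identically zero on $L$.

Stabilize sector $2$ along $m\ge1$ parallel copies of the arc dual to $K_1$. The new curves $c_1,\dots,c_m$ are disjoint. Each meets $K_1$ once and misses the other $K_i$. With $K'=(\tau_{c_1}\cdots\tau_{c_m})^{-1}K_1$, we have
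\[ (c_1,\dots,c_m,K_1,\dots,K_k)\sim(K',c_1,\dots,c_m,K_2,\dots,K_k). \]
The curve $K'$ crosses each new cocore once, so $\tau_{K'}h$ is standard. The remaining word is thin by~\eqref{eq:thin}. We can therefore transfer $K'$, which gives a bisection of $W$:
\[ \M_m=\bigl(\tau_{K'}h,\ [c_1,\dots,c_m,K_2,\dots,K_k]\bigr). \]

For $\M_m$, equation~\eqref{eq:Z} gives $Z_{h_1}=Z_h\oplus\Z K'$. The second sector is a product of twists along disjoint curves, each with a dual arc missing the others. So $Z_{h_2}$ has basis $c_1,\dots,c_m,K_2,\dots,K_k$, and in this basis $\ell_{h_2}$ is the identity matrix up to an overall sign.

Orient the $c_j$ so that $K'=K_1-\sum_jc_j$ in homology. Comparing coefficients of the new handles, we find that $\sum_jt_jc_j+\sum_{i\ge2}x_iK_i$ lies in $Z_{h_1}$ exactly when all the $t_j$ equal one integer $x_1$ and $(x_1,\dots,x_k)\in L$. Thus $Z_{h_1}\cap Z_{h_2}\cong L$, and up to sign the form on it is
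\[ m\,x_1y_1+x_2y_2+\dots+x_ky_k. \]
This is positive definite, and $x_1\ne0$ on $L$. So $\Delta(\M_m)$ is strictly increasing in $m$, and Lemma~\ref{lem:delta} completes the proof.
\end{proof}

\begin{example}
Let $F$ be an annulus with core $K$, so that $(F;\tau_K,\tau_K)$ is the genus one bisection of $D^*S^2$. Applying the construction above to it gives, for each $m\ge1$, a bisection of $D^*S^2$ of genus $m+1$ with $\Delta=m$.
\end{example}

\begin{remark}
The stabilization of~\cite{IS}, which appends a new sector, extends $h_1$ and $h_2$ by the identity. It also preserves $\Delta$, so Theorem~\ref{thm:nonunique} remains true if this move is allowed as well.
\end{remark}

The invariant $\Delta$ carries no information when $b_2=0$. Also, Theorem~\ref{thm:unique} compares diagrams up to diffeomorphism, and gives no control over the induced map of the boundary. This leaves two questions.

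\begin{question}
Do any two bisections with divides of the standard $B^4$ have a common stabilization?
\end{question}

\begin{question}
Suppose two diagrams have the same $C^0$ and $C^n$, and represent fillings which are deformation equivalent relative to the boundary. Can they be related by admissible moves after the same stabilizations of their common boundary open book, with no further diffeomorphism?
\end{question}

\begin{thebibliography}{CIMSSW}

\bibitem[AO]{AO} S. Akbulut and B. Ozbagci, \emph{Lefschetz fibrations on compact Stein surfaces}, Geom. Topol. \textbf{5} (2001), 319--334.

\bibitem[APZ]{APZ} N. Apostolakis, R. Piergallini and D. Zuddas, \emph{Lefschetz fibrations over the disc}, arXiv:1104.4536.

\bibitem[Avd]{Avd} R. Avdek, \emph{Contact surgery and supporting open books}, Algebr. Geom. Topol. \textbf{13} (2013), 1613--1660.

\bibitem[BI]{BI} S. Baader and M. Ishikawa, \emph{Legendrian graphs and quasipositive diagrams}, arXiv:math/0609592.

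\bibitem[BHH]{BHH} J. Breen, K. Honda and Y. Huang, \emph{The Giroux correspondence in arbitrary dimensions}, arXiv:2307.02317.

\bibitem[CM]{CM} R. Casals and E. Murphy, \emph{Legendrian fronts for affine varieties}, Duke Math. J. \textbf{168} (2019), 225--323.

\bibitem[CIMSSW]{CIMSSW} N. Castro, G. Islambouli, J. Min, S. Sakall{\i}, L. Starkston and A. Wu, \emph{The contact cut graph and a Weinstein $\mathcal L$-invariant}, arXiv:2408.05340.

\bibitem[CE]{CE} K. Cieliebak and Y. Eliashberg, \emph{From Stein to Weinstein and back}, Amer. Math. Soc. Colloq. Publ., vol.~59, 2012.

\bibitem[DG]{DG} F. Ding and H. Geiges, \emph{Handle moves in contact surgery diagrams}, J. Topol. \textbf{2} (2009), 105--122.

\bibitem[Eli]{Eli} Y. Eliashberg, \emph{Contact $3$-manifolds twenty years since J. Martinet's work}, Ann. Inst. Fourier \textbf{42} (1992), 165--192.

\bibitem[GK]{GK} D. Gay and R. Kirby, \emph{Trisecting $4$-manifolds}, Geom. Topol. \textbf{20} (2016), 3097--3132.

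\bibitem[Gir91]{Gir91} E. Giroux, \emph{Convexit\'e en topologie de contact}, Comment. Math. Helv. \textbf{66} (1991), 637--677.

\bibitem[Gir02]{Gir02} E. Giroux, \emph{G\'eom\'etrie de contact: de la dimension trois vers les dimensions sup\'erieures}, Proceedings of the ICM (Beijing, 2002), vol.~II, 405--414.

\bibitem[GP]{GP} E. Giroux and J. Pardon, \emph{Existence of Lefschetz fibrations on Stein and Weinstein domains}, Geom. Topol. \textbf{21} (2017), 963--997.

\bibitem[Hat]{Hat} A. Hatcher, \emph{Homological stability for automorphism groups of free groups}, Comment. Math. Helv. \textbf{70} (1995), 39--62.

\bibitem[IN]{IN} G. Islambouli and P. Naylor, \emph{Multisections of $4$-manifolds}, arXiv:2010.03057.

\bibitem[IS]{IS} G. Islambouli and L. Starkston, \emph{Multisections with divides and Weinstein $4$-manifolds}, arXiv:2303.00906.

\bibitem[LV]{LV} J. Licata and V. V\'ertesi, \emph{Heegaard splittings and the tight Giroux Correspondence}, 2023.

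\bibitem[LP]{LP} A. Loi and R. Piergallini, \emph{Compact Stein surfaces with boundary as branched covers of $B^4$}, Invent. Math. \textbf{143} (2001), 325--348.

\bibitem[Pra]{Pra} M. Prasolov, \emph{Rectangular diagrams of Legendrian graphs}, arXiv:1412.2267.

\end{thebibliography}

\end{document}
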